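\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\HHH}{\mathcal H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Hs}{\operatorname{Hs}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\newtheorem{remark}[equation]{Remark}

\title{On the rationality of Fano threefolds with a non-cDV point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Fano threefold with canonical Gorenstein singularities and a non-cDV point is rational if its genus is at least $8$, and this bound is sharp. We list the families of genus at least $5$ that contain nonrational members. We also give a necessary and sufficient condition for rationality when the anticanonical system is free or the genus is at least $4$.
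\end{abstract}
\maketitle

\section{Introduction}
By a \emph{Fano threefold} we mean a complex projective threefold $X$ with canonical Gorenstein singularities and ample $-K_X$. Its \emph{genus} $g$ is defined by $-K_X^3=2g-2$. Our starting point is a theorem of Prokhorov.

\begin{theorem}[\cite{P1}]\label{old}
Let $X$ be a nonrational Fano threefold with a non-cDV point, and assume that $\Bs|-K_X|=\varnothing$. Then either $g\le4$, or $X$ is a double cover of a cone and is birational to a conic bundle.
\end{theorem}

This theorem excludes base points, gives no bound on $g$ in the second case, and does not decide which of the exceptions are rational. Fano threefolds with base points were later classified in \cite{JR}, and hyperelliptic ones in \cite{PCS}. The results of \cite{PCS} give $g\le 9$ in Theorem \ref{old}. Without assuming a non-cDV point, Ciliberto \cite{Ci} proved rationality for $g\ge17$ when $|-K_X|$ is free.

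\begin{examples}\label{families}
Let $M$ and $F$ be the tautological class and the fiber of a scroll $\FF(d_1,d_2,0)$ over $\PP^1$, and put $d=d_1+d_2$.

(i) For $d_1\ge d_2\ge0$, the family $\mathbf H(d_1,d_2)$ consists of the anticanonical models of the double covers of $\FF(d_1,d_2,0)$ that have canonical singularities and are branched in $|4M+(4-2d)F|$. The genus is $d+1$.

(ii) The family $\mathbf H^\circ$ consists of the Fano threefolds
\[
\{w^2=A_2(x)t^2+B_4(x)t+C_6(x)\}\subset\PP(1,1,1,2,3).
\]
The genus is $5$.

(iii) For $3\le m\le12$, let $U$ be a double cover of $\FF(m,m-4,0)$ branched as in (i). The family $\mathbf B(m)$ of \cite{JR} is obtained by blowing up $U$ along a certain rational curve, lying over a general member of $|M|$, and taking the anticanonical model. The genus is $m$, and $|-K_X|$ has a base curve.
\end{examples}

Our main results are the following two theorems.

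\begin{theorem}\label{main1}
Let $X$ be a Fano threefold of genus $g$ with a non-cDV point. If $g\ge8$, then $X$ is rational. If $g\ge5$ and $X$ is not rational, then $X$ belongs to one of seven families:
\[
\begin{array}{ll}
g=5:&\mathbf H^\circ,\ \mathbf H(2,2),\ \mathbf H(3,1),\ \mathbf H(4,0),\ \mathbf B(5);\\
g=6:&\mathbf H(4,1);\\
g=7:&\mathbf H(5,1).
\end{array}
\]
Conversely, a general member of each of these families has a non-cDV point and is not rational.
\end{theorem}

A \emph{double Veronese cone} is a sextic
\begin{equation}\label{dvc}
\{z^2=y^3+c_2(x)y^2+c_4(x)y+c_6(x)\}\subset\PP(1,1,1,2,3).
\end{equation}
Call it \emph{mild} if it is terminal and factorial, and each singular point is of type $cA_1$, of type $cA_2$, or of the form $z^2=f_3+(\text{higher terms})$ with $f_3$ an irreducible ternary cubic.

\begin{theorem}\label{main2}
Let $X$ be a Fano threefold with a non-cDV point. Assume that $\Bs|-K_X|=\varnothing$ or $g\ge4$. Then $X$ is nonrational if and only if it is birational to one of the following:
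\begin{enumerate}
\item a smooth cubic threefold or a smooth quartic double solid;
\item a mild double Veronese cone;
\item a standard conic bundle over a rational surface $S$, with discriminant $\Delta$, such that $|2K_S+\Delta|\ne\varnothing$ or the intermediate Jacobian is not a product of Jacobians of curves.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) The proof constructs the model to be tested. Case (2) is needed only for $g=2$, and case (1) only for $g\le4$. All the varieties in (1) and (2) occur, by Example \ref{low}. So there are nonrational examples in every genus $2\le g\le7$.

(ii) The proof of Theorem \ref{main2} covers all $X$ except those with $\Bs|-K_X|\neq\varnothing$, $g\in\{2,3\}$, and anticanonical image a cone. We do not decide rationality in these two families.

(iii) The families $\mathbf H(3,1)$, $\mathbf H(4,0)$, $\mathbf H(4,1)$, $\mathbf H(5,1)$ are $H_{11}$, $H_{17}$, $H_{18}$, $H_{24}$ in \cite{PCS}, where their rationality is left open. Nonrationality of a general member of $\mathbf H(2,2)=H_7$ is proved there.

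(iv) It is stated in \cite[\S4]{P1} that a Fano double cover of the Veronese cone with a non-cDV point is rational. The argument needs $\mathcal O_X(1)$ to be invertible, and $\mathbf H^\circ$ shows that this assumption cannot be dropped.
\end{remark}

We use the projection from a non-cDV point, following \cite{P1,A,CF}. Conic bundles are then handled by the recent proof of Shokurov's conjecture in \cite{CKPZ}. For mild double Veronese cones we use quantum cohomology. The obstruction comes from \cite{KKPY,Cai}, and the plan of finding a factor of the quantum algebra that cannot split follows \cite{CKPZ}.

\section{Preliminaries}
\subsection*{Anticanonical models}
Let $\Phi$ be the anticanonical map of a Fano threefold $X$. We use the following facts.

\begin{theorem}\label{models}
\textup{(i) \cite[Theorem 1.1]{JR}.} If $\Bs|-K_X|\ne\varnothing$, then $\Phi(X)$ is a surface and the general fiber of $\Phi$ is elliptic. If this surface is a cone, then $g=2$ or $X\in\mathbf B(g)$.

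\textup{(ii) \cite[Theorems 1.5, 2.12]{PCS}.} If $\Bs|-K_X|=\varnothing$, then $\Phi$ is an embedding or a double cover. If it is a double cover of a cone and $g\ge5$, then $X$ is a sextic in $\PP(1,1,1,2,3)$ or $X\in\mathbf H(d_1,d_2)$. In the latter case $d_1\le4$ if $d_2=0$, and $d_1\le5$ if $d_2=1$.
\end{theorem}

\subsection*{Projection from a non-cDV point}
A canonical Gorenstein point is non-cDV if and only if it is the center of a crepant divisor \cite{R}. The next statement is what the argument of \cite[\S3]{P1} proves.

\begin{proposition}\label{proj}
Let $X$ be a nonrational Fano threefold, let $o\in X$ be a non-cDV point, and let $\HHH\subset|-K_X|$ consist of the members through $o$. Assume that $\dim\Phi_\HHH(X)\ge2$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\Phi_\HHH(X)$ is a surface, and the components of a general fiber of $\Phi_\HHH$ are rational curves.
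\item[(b)] $X$ is birational to a terminal $\QQ$-factorial threefold $W$ of Picard number one. It is a smooth cubic $(g\le4)$, a sextic in $\PP(1,1,2,2,3)$ $(g\le4)$, a quartic double solid $(g\le3)$, or a double Veronese cone $(g=2)$.
\end{itemize}
\end{proposition}

\begin{proof}
On a terminal modification of $X$, the pull-back of $\HHH$ has a fixed component over $o$. So $K+\mathcal M$ is not pseudo-effective, where $\mathcal M$ is the movable part. Resolve $\mathcal M$ and run the $(K+\mathcal M)$-MMP \cite{A}. We get a Mori fiber space $W\to Z$ on which a general member of $\mathcal M$ is smooth and lies in the smooth locus.

If $\mathcal M$ comes from $Z$, we are in case (a). Otherwise, if $\dim Z>0$, the generic fiber is $\PP^1$, a plane or a quadric, and $X$ is rational. If $Z$ is a point, a general member of $\mathcal M$ is a del Pezzo surface. Then the list of \cite{CF}, recalled in \cite[\S2]{P1}, gives (b), because $\dim\mathcal M\ge g$.
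\end{proof}

\subsection*{Conic bundles}
A threefold fibered in rational curves over a surface is birational to a standard conic bundle \cite{Sa}.

\begin{theorem}[{\cite[\S1.2]{CKPZ}}]\label{cb}
A standard conic bundle over a rational surface $S$ is rational if and only if $|2K_S+\Delta|=\varnothing$ and its principally polarized intermediate Jacobian is a product of Jacobians of curves.
\end{theorem}

For minimal $S$ this is due to Shokurov \cite{Sh}, and that case suffices for Theorem \ref{main1}.

\subsection*{Quantum cohomology}
Let $Y$ be a smooth projective rationally connected threefold. We consider only its even cohomology, with the Poincar\'e pairing $(\ ,\ )$. Eigenvalues and characters are taken over an algebraically closed field containing the Novikov ring. For a divisor $D$ put $\partial_Dq^\beta=(D\cdot\beta)q^\beta$.

Let $\mu$ be the grading operator. The dimension and divisor axioms give $\partial_D(c_1\star)=D\star-[\mu,D\star]$. Let $\lambda$ be a character of the small quantum algebra. Taking the trace over its local factor, we obtain
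\begin{equation}\label{der}
\lambda(D)=\partial_Du,\qquad\text{where }u=\lambda(c_1).
\end{equation}
By the hard Lefschetz theorem, divisors generate the algebra. Hence $u$ determines $\lambda$.

\begin{proposition}\label{obstr}
If $Y$ is rational, then every eigenvalue of small quantum multiplication by $c_1$ has multiplicity at most $2$.
\end{proposition}

\begin{proof}
For multiplication by the Euler field in the big quantum algebra, this is \cite[Theorem 5.6]{Cai}; see also \cite[\S2]{CKPZ}. Let $t_i$ be the coordinates dual to a basis $\phi_i$ of $H^0\oplus H^4\oplus H^6$. It suffices to show that distinct characters $\lambda,\lambda'$ of the big algebra remain distinct at $t=0$.

Let $v$ be an extension of the $t$-adic valuation, and let $\delta$ be the value of $\lambda-\lambda'$ on the Euler field. As in \eqref{der}, we have $(\lambda-\lambda')(D)=\partial_D\delta$ and $(\lambda-\lambda')(\phi_i)=\partial\delta/\partial t_i$. Suppose that the least valuation $n$ of $\lambda-\lambda'$ on cohomology is positive. It is attained on a divisor, so $0<v(\delta)\le n$. Then some $\partial\delta/\partial t_i$ has valuation $v(\delta)-1<n$, a contradiction.
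\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}
Let $X$ be a nonrational Fano threefold with a non-cDV point $o$. We will meet equations
\begin{equation}\label{conic}
w^2=At^2+Bt+C
\end{equation}
over the function field of a rational surface. If $A$ is zero or a square, then a rationally connected threefold given by \eqref{conic} is rational.

Assume first that $\Bs|-K_X|\ne\varnothing$. If $\Phi(X)$ is not a cone, then $\Phi_\HHH$ has two-dimensional image and elliptic fibers. So \ref{proj}(b) holds. If $\Phi(X)$ is a cone and $g\ge4$, then $X\in\mathbf B(g)$. Hence $X$ is birational to $w^2=P(x,v,t)$, where $P$ has degree at most $12$ for the weights $(1,4,g)$. For $g\ge6$ this is \eqref{conic} with constant $A$, which is excluded. For $g=5$ it has the form \eqref{conic}. For $g=4$ it has this form after a linear change of $v,t$.

Now assume that $\Bs|-K_X|=\varnothing$. Then Proposition \ref{proj} applies. In case (b) we have $g\le4$, so consider case (a). Then $X$ is birational to a conic bundle, and $\Phi(X)$ is a cone with vertex $\Phi(o)$. Since $X$ is not a cone over a K3 surface, $\Phi$ is a double cover. Write it as $w^2=P$, and let $t$ be an affine coordinate on the lines through the vertex, with the vertex at infinity. The polynomial $P$ is squarefree, so (a) gives $\deg_tP\le2$.

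Let $g\ge5$. If $X$ is a sextic in $\PP(1,1,1,2,3)$, we get $X\in\mathbf H^\circ$. Otherwise $X\in\mathbf H(d_1,d_2)$ with $d\ge4$. Then $P$ is a quartic in the fiber coordinates $u,v,t$ of the scroll, and the coefficient of $u^iv^jt^k$ is a binary form of degree
\begin{equation}\label{deg}
id_1+jd_2+4-2d.
\end{equation}
The case $d=4$ gives three families of the list. If $d\ge5$, then $A=\alpha u^2$ with $\deg\alpha=4-2d_2$. As $A$ is not a square, $d_2\le1$. By Theorem \ref{models}(ii), $(d_1,d_2)$ is $(4,1)$ or $(5,1)$. Together with Proposition \ref{general} below, this proves Theorem \ref{main1}.

Under the assumptions of Theorem \ref{main2}, we have shown that $X$ is birational to a conic bundle or to a threefold $W$ from \ref{proj}(b). In the following cases $W$ is also birational to a conic bundle.

A singular quartic double solid takes the form \eqref{conic} on projecting from a singular point. Next, take a sextic in $\PP(1,1,2,2,3)$ with coordinates $x_0,x_1,y_0,y_1,z$. We may assume that $y_0^3$ does not occur. The equation then has degree at most $2$ in $y_0,z$.

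Finally, let $W$ be a double Veronese cone that is not mild. Put a singular point violating the definition at $(1:0:0:0:0)$, and write \eqref{dvc} there as $z^2=f_2+f_3+\cdots$. There is a linear form $\ell\ne0$ with $f_2\in\CC\ell^2$ and $\ell\mid f_3$. Since $y^3$ occurs in $f_3$, we may take $\ell=y$. Then \eqref{dvc} has degree at most $2$ in $x_0$ (cf.\ \cite[Theorem 7.1]{P3}).

By Theorem \ref{cb}, $X$ is therefore birational to one of the varieties (1)--(3). Conversely, these are nonrational by \cite{CG,V}, by Theorem \ref{veronese} below, and by Theorem \ref{cb}. This proves Theorem \ref{main2}. \qed

\begin{example}\label{low}
Let $W$ be a terminal del Pezzo threefold of degree $d\le3$, with $-K_W=2H$. Blow up the intersection of general members $H_1\in|H|$ and $H_2\in|2H|$. The anticanonical system of the blow-up is free, has degree $2d$, and contracts the proper transform of $H_1$ to a point. So the anticanonical model is a Fano threefold of genus $d+1$ with a non-cDV point, birational to $W$.
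\end{example}

\section{Hyperelliptic case}
\begin{proposition}\label{general}
A general member of each family in Theorem \ref{main1} has a non-cDV point and is not rational.
\end{proposition}

\begin{proof}
For $\mathbf H^\circ$ let $S=\PP^2$ and $M=2h$, where $h$ is a line. For $\mathbf H(d_1,d_2)$ let $S=\FF(d_1,d_2)$, with tautological class $M$, fiber $f$ and section $\sigma=\{u=0\}$. By \eqref{deg}, a general member has an equation
\[
w^2=At^2+Bt\tau+C\tau^2,
\]
where $A,B,C$ are general sections of $-2K_S-2M$, $-2K_S-M$, $-2K_S$. For $(4,0)$ this requires a linear change of $v,t$.

The equation defines a double cover $Y$ of $\PP_S(\mathcal O\oplus\mathcal O(M))$, and $-K_Y$ is the pull-back of the tautological class. Let $D$ be the curve $B^2-4AC=0$ with the component $\sigma$ removed. The table lists the orders of $A,B,C$ along $\sigma$ and the class of $D$, both read off from \eqref{deg}. The last column is computed below.
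\[
\begin{array}{c|c|c|c|c}
&S&\text{orders}&D&2K_S+\Delta\\ \hline
\mathbf H^\circ&\PP^2&&8h&2h\\
\mathbf H(2,2)&\FF_0&0,0,0&6\sigma+4f&2\sigma\\
\mathbf H(3,1)&\FF_2&1,1,0&5\sigma+10f&\sigma+2f\\
\mathbf H(4,0)&\FF_4&1,1,1&4\sigma+16f&4f\\
\mathbf H(4,1)&\FF_3&2,1,1&4\sigma+12f&2f\\
\mathbf H(5,1)&\FF_4&2,2,1&3\sigma+14f&2f
\end{array}
\]

The three linear systems are free outside $\sigma$. In the first three rows $Y$ is smooth. In the next two, the branch divisor consists of $\{u=0\}$ and a smooth surface transversal to it. In the last row, $Y$ is singular only along $u=\tau=0$. Its equation there is $w^2=u(\alpha u+\beta u\tau+\tau^2+\cdots)$, where $\alpha$ has two simple zeros, so these points are cDV. Thus $Y$ is canonical in all cases. The crepant map $Y\to X$ contracts the divisor $\tau=0$ to a point, which is therefore non-cDV.

The curve $D$ is smooth and connected. The generic conic corresponds to the quaternion algebra $(A,B^2-4AC)$, whose residue along $D$ is $A|_D$. To see that this is not a square, specialize $B$ and $C$ so that they vanish simply on a curve $R$. Take for $R$ a line in the first row, a fiber in the second, and $\{v=0\}$ in the others. Then $R$ is a reduced component of the limit of $D$, and $A|_R$ has simple zeros. A square root of $A|_D$ would specialize to one of $A|_R$, which is impossible.

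In rows three to five, $\sigma$ is disjoint from $D$. Since $\sigma$ is simply connected, the algebra is unramified along it. In the last row the residue along $\sigma$ is $\alpha$, and $D$ meets $\sigma$ transversally at the two zeros of $\alpha$. So the ramification curve is $\Delta=D$ in the first five rows and $\Delta=D+\sigma$ in the last. By \cite{AM,Sa} (see also \cite[\S3]{P2}), $X$ is birational to a standard conic bundle over $S$ with discriminant $\Delta$. It is nonrational by Theorem \ref{cb}.

A general member of $\mathbf B(5)$ is obtained from one of $\mathbf H(5,1)$ by blowing up a curve away from the non-cDV point and taking the anticanonical model. So it has both properties as well.
\end{proof}

\section{Double Veronese cones}
It remains to prove the following.

\begin{theorem}\label{veronese}
A mild double Veronese cone $V$ is not rational.
\end{theorem}

For smooth $V$ see \cite{Gr}. Assume from now on that $V$ is singular. We construct a resolution $Y$ on which $c_1\star$ has an eigenvalue of multiplicity at least $3$.

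\subsection*{The resolution}
Each singular point of $V$ has one of the analytic forms
\[
\text{(I)}\quad uv=p(y,z),\qquad\qquad\text{(II)}\quad w^2=zx^2+p(y,z).
\]
Here $p$ is a reduced Weierstrass polynomial in $y$ whose degree $n$ equals its multiplicity. We have $n\in\{2,3\}$ in (I) and $n=3$ in (II). To get (II), put $f_3$ in Weierstrass form. Every monomial of degree at least $4$ divisible by $x$ then lies in $(x,y,z)^2$ times the Jacobian ideal of $f_3$, and can be removed.

We call such a point an \emph{$n$-point}. It is \emph{ordinary} if it has the form (I) and $p=0$ has $n$ distinct tangents. The \emph{standard blow-up} of a $2$-point is the usual blow-up. For a $3$-point, take the weighted blow-up with weight $2$ on $u$ (resp.\ $w$) and $1$ on the other coordinates, and then blow up the resulting $\frac12(1,1,1)$-point.

The new singular points lie in the $z$-chart. With $\tilde p=z^{-n}p(zy,z)$, this chart is $uv=\tilde p$, resp.\ $zw^2=x^2+\tilde p$. In the first case the new points have the form (I). In the second, a triple point of $\tilde p$ gives a point of the form (II). The other singular points are $cA_1$ or $cA_2$, because $\tilde p(y,0)$ is a monic cubic. Since blow-ups resolve plane curves, finitely many standard blow-ups give a smooth projective threefold $Y$.

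Number these blow-ups by $j=1,\dots,k$, so that the first center is a point of $V$. We pull all classes back to $Y$, and let $H$ be the class of $\mathcal O_V(1)$. Let $E_j$ be the exceptional divisor of the (weighted) blow-up; it is irreducible. For a $2$-point put $K_j=E_j$ and $A_j=\langle E_j\rangle$. For a $3$-point let $F_j$ be the second exceptional divisor, and put
\[
G_j=E_j-\tfrac12F_j,\qquad K_j=G_j+F_j,\qquad A_j=\langle G_j,F_j\rangle.
\]
Let $l_j=\dim A_j$. Then $c_1=2H-\sum K_j$, and $H^3$ is the class of a point.

Since $V$ is factorial, the even cohomology of $Y$ is the orthogonal sum of $\langle1,H,H^2,H^3\rangle$ and the spaces $A_j\oplus K_jA_j$. The form $(A,A')_j=K_jAA'$ on $A_j$ has matrix $(2)$ or $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$. We omit the index $j$ when it is clear.

Over an ordinary $3$-point, $F$ is a plane and $G$ is a plane blown up at three collinear points. Over any ordinary point, all exceptional curves have $c_1>0$, except for the three exceptional curves of $G\to\PP^2$, which have $c_1=0$.

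\begin{lemma}\label{sep}
There are almost complex structures $J$ on $Y$, arbitrarily close to the given one, and disjoint compact sets $Z_j$ near the exceptional locus, with the following properties. Near $Z_j$, the structure $J$ is that of the standard blow-up of an ordinary point with exceptional set $Z_j$. The components of $Z_j$ have classes $E_j$, resp.\ $G_j,F_j$. Given a bound on the area, we may also assume that all $J$-spheres of $H$-degree at most $0$ within this bound lie in $\bigcup Z_j$.
\end{lemma}

\begin{proof}
We adapt a classical deformation of plane curve germs \cite{AC}. Let $c=\epsilon^2$, and replace $p$ by $z^n\tilde p(y/z,z+c)$. In case (II), also replace $zx^2$ by $(z+c)x^2$ and give weight $2$ to $w-\epsilon x$. The $z$-chart becomes
\[
uv=\tilde p(y,z+c),\quad\text{resp.}\quad(z+c)w^2=(x-\epsilon w)^2+\tilde p(y,z+c).
\]
This family of charts is trivial, so the later blow-ups can be made in the family. We obtain a smooth deformation of a neighborhood of the exceptional set. For small $\epsilon\ne0$ the first center is ordinary, and the later centers have moved off its exceptional divisors.

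Trivialize the family smoothly, and cut off the change of complex structure near the boundary of the neighborhood. Then repeat the construction at the later centers. The last assertion is preserved at each step by Gromov compactness. Indeed, for small $\epsilon$ the spheres in question lie in the integrable neighborhood, where all compact curves are exceptional.
\end{proof}

These structures are tamed by a K\"ahler form. So they can be used to compute Gromov--Witten invariants \cite{MS,LT}.

\subsection*{Gromov--Witten invariants}
Write $q^\beta$ as $q^{H\cdot\beta}$ times a factor $\xi_j^{E_j\cdot\beta}$ for each $2$-point and $\xi_j^{G_j\cdot\beta}\eta_j^{F_j\cdot\beta}$ for each $3$-point. Thus $\deg q=2$ and $\deg\xi_j=\deg\eta_j=-1$. Put $\theta=\partial_H$. Define $\Gamma=\sum_{d>0}\Gamma_d$ by
\[
(\Gamma_d\alpha,\alpha')=\sum_{H\cdot\beta=d}\langle\alpha,\alpha'\rangle_\beta\,q^\beta.
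\]
For a divisor $D$ we have $D\star=D\star_0+\partial_D\Gamma$, where $\star_0$ is the product at $q=0$. Put
\[
\Psi=(\Gamma_1H,H),\qquad\Omega=(\Gamma_1H,H^2).
\]

\begin{lemma}\label{amb}
\textup{(i)} The series $(\Gamma H^i,H^{i'})$ contain no negative powers of the $\xi_j,\eta_j$. In particular, $\Psi$ is a quadratic form and $\Omega$ is a linear form in these variables.

\textup{(ii)} We have $(\Gamma_1H,H^3)=60q$, $(\Gamma_1H^2,H^2)=312q$ and $(\Gamma_2H^3,H^3)=1800q^2$.

\textup{(iii)} Let $\Psi^{ij}$ be the part of $\Psi$ whose monomials have indices $i,j$. Then $\Psi^{11}=q\xi_1^2$ for a $2$-point, and $\Psi^{11}=q(\xi_1\eta_1+\nu\eta_1^2)$ for a $3$-point, where $\nu$ is a constant.
\end{lemma}

\begin{proof}
(i) Perturb $J$ generically outside small neighborhoods of the $Z_j$. Simple spheres not contained in $\bigcup Z_j$ then satisfy the usual transversality \cite[\S\S3.2, 3.4]{MS}. Call them outer. Represent the insertions $H^2,H^3$ by generic cycles missing the $Z_j$, and consider a stable map that meets these cycles.

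By the dimension axiom, these conditions already require the whole of $c_1\cdot\beta$ from the outer components. Hence the underlying simple outer spheres are rigid subject to their conditions, and the other components have $c_1=0$. Rigid outer spheres miss the finitely many curves in $\bigcup Z_j$ with $c_1=0$. So all components are outer, and they intersect $E_j$, resp.\ $G_j$ and $F_j$, nonnegatively.

(ii) For a smooth double Veronese cone these numbers are known \cite{Prz}. They correspond to the quantum differential operator $\theta^4-12q(6\theta+1)(6\theta+5)$. By deformation invariance it suffices to check that the curves on $V$ satisfying the conditions avoid the singular points.

A rational curve of degree $d$ through a singular point has $c_1<2d$ on $Y$. A rational curve through one very general point has $c_1\ge2$, and one through two such points has $c_1\ge4$. This settles the first and third invariants. It also shows that rational curves of degree $1$ through a singular point do not cover $V$. By bend and break, they form a family of dimension at most $1$. So none of them meets two general complete intersection curves.

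(iii) Put the first center at $(1:0:0:0:0)$. On its standard blow-up, the pencil $\langle x_1,x_2\rangle$ has class $H-K_1$. Its base scheme is the proper transform $C$ of the singular cubic $z^2=y^3+cy^2$, and $C$ is smooth. For a $3$-point this is seen in the chart of the $\frac12(1,1,1)$-point, where $x_1,x_2,y$ are orbifold coordinates.

Hence $C$ avoids the later centers, has normal bundle $\mathcal O(-1)^{\oplus2}$, and has monomial $q\xi_1^2$, resp.\ $q\xi_1\eta_1$. A stable map contributing to $\Psi^{11}$ has degree $-1$ on $H-K_1$. So it consists of $C$ and exceptional curves, and the class of $C$ contributes $1$. For a $3$-point, the monomial $q\xi_1^2$ would require exceptional curves of total $E_1$-degree $\frac12$. This is impossible, since $-E_1$ is nef over $V$.
\end{proof}

Define $M\in\operatorname{End}A_j$ by $ME=2\xi^{-1}E$, resp.
\[
MG=\Bigl(\frac3\xi-\frac{2\eta}{\xi^2}\Bigr)G+\frac\xi{\eta^2}F,\qquad
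MF=\frac\eta{\xi^2}G+\Bigl(\frac3\eta-\frac{2\xi}{\eta^2}\Bigr)F.
\]
Let $M^*$ be its adjoint for $(\ ,\ )_j$. For a $3$-point,
\begin{equation}\label{det}
\det M=-6\frac{(\xi-\eta)^2}{\xi^2\eta^2},\qquad\det(M+M^*)=-27\frac{(\xi-\eta)^2}{\xi^2\eta^2}.
\end{equation}

\begin{lemma}\label{loc}
The operator $K_j\star_0$ kills $H,H^2,H^3$ and $A_i\oplus K_iA_i$ for $i\ne j$. For $A\in A_j$,
\[
K\star_0A=KA+MA,\qquad K\star_0(KA-M^*A)=K^2A.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{sep}, the first assertion holds, and we may compute on any threefold with an ordinary point. Take a cubic threefold with one such point. Its standard blow-up is a base point free divisor in a toric blow-up of $\PP^4$. The weights are $(1,1,1,1)$, resp.\ $(2,1,1,1)$ and $(1,2,1,1)$.

We apply the mirror theorem \cite[Theorem 25]{CCIT} to the exceptional curve classes. Up to the usual exponential factor, the $I$-function is
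\[
\sum_\beta q^\beta\prod_{i=1}^{Y\cdot\beta}(Y+iz)\prod_D\frac{\prod_{i\le0}(D+iz)}{\prod_{i\le D\cdot\beta}(D+iz)}.
\]
Modulo the hyperplane class, the class $Y$ of the hypersurface is $-nK$. The toric divisors $D$ are $E,-E,-E,-E,-E$, resp.\ $G,F,-K,-K,-K-G,-K-F$. The mirror map is trivial, so this is the $J$-function.

Its divisor component comes from the classes with exactly one negative $D\cdot\beta$. It equals $N_1z^{-2}+N_2z^{-3}+\cdots$. For a $2$-point, $N_1=2\xi^{-1}E$ and $N_2=-\frac32\xi^{-2}E$. For a $3$-point,
\[
N_1=\Bigl(\frac3\eta-\frac\xi{\eta^2}\Bigr)F+\cdots,\qquad
N_2=\Bigl(-\frac{15}{4\eta^2}+\frac{3\xi}{\eta^3}-\frac{3\xi^2}{4\eta^4}\Bigr)F+\cdots,
\]
where the dots are obtained by exchanging $(\xi,G)$ and $(\eta,F)$.

By the quantum differential equation, the divisor part of $K\star_0A$ is $-\partial_AN_1=MA$. That of $K\star_0KA$ is $4\partial_AN_2-2M^2A$, and substitution shows that this equals $MM^*A$. By self-adjointness, the $H^4$-part of $K\star_0KA$ is $KM^*A$.
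\end{proof}

We record some formulas involving $M$. Identify $A\in A_j$ with the vector field $\partial_A$. For a function $\varphi$, define $\nabla\varphi\in\bigoplus A_j$ by $(\nabla\varphi,A)_j=\partial_A\varphi$. Put
\[
L\varphi=-M\nabla\varphi,\quad L^*\varphi=-M^*\nabla\varphi,\quad
\Hs_\varphi(A)=L(\partial_A\varphi)+\partial_A(L^*\varphi).
\]
Here $\partial_A$ acts on the coefficients in the basis $E$ or $G,F$. We write $K\nabla\varphi$ for the class whose $j$-th component is multiplied by $K_j$.

For a $3$-point put $a=(\xi+\eta)/2$ and $b=(\xi-\eta)/2$. For a $2$-point put $a=\xi$ and omit all terms with $b$. Let $T=2a\partial_a+3b\partial_b$. Then
\[
La=-a\partial_a-b\partial_b=-K,\quad Lb=-2b\partial_a,\quad L^*a=-a\partial_a-2b\partial_b,\quad L^*b=-b\partial_a.
\]
In particular $(L+L^*)a=-T$. For a $3$-point, the matrix of $\Hs_\xi$ in the basis $G,F$ is $\left(\begin{smallmatrix}-2&\eta/\xi\\-\xi/\eta&0\end{smallmatrix}\right)$, and in both cases $\Hs_a=-1$. Hence
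\begin{equation}\label{h1}
\text{for linear $\varphi$, the only eigenvalue of $\Hs_\varphi$ is $-\partial\varphi/\partial a$.}
\end{equation}
Let $\varphi=\xi^2$ for a $2$-point and $\varphi=\xi\eta$ for a $3$-point. Direct differentiation gives
\begin{equation}\label{h2}
\Hs_\varphi(A)-60\,\partial_A\nabla a=-12\bigl(aA+(\partial_Aa)T\bigr),\qquad\tr\Hs_{\eta^2}=4\xi-12\eta.
\end{equation}

\subsection*{A factor of the quantum algebra}
Put $s_j=\eta_j/\xi_j$ for the $3$-points. Let $R_0$ be the local ring of $\CC[s]$ at the point where all $s_j=-1$. Put
\[
R=R_0[q^{\pm1}][[\xi_1,\dots,\xi_k]],\qquad\mm=(\xi_1,\dots,\xi_k).
\]
Let $\Lambda=\Lambda_0\oplus\bigoplus\Lambda_j$, where $\Lambda_0$ is the $R$-span of the powers of $H$, and $\Lambda_j$ is that of $A_j$ and $\xi_jK_jA_j$. Note that $(\Lambda_j,\Lambda)\subset\xi_jR$.

\begin{lemma}\label{lattice}
We have $\Gamma\Lambda\subset\Lambda$ and $\Omega=60q\sum a_j$. Modulo $\mm^2\Lambda$, for $A\in A_j$,
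\begin{align}
H\star H&\equiv H^2+60q+\Omega H+K\nabla\Psi+L^*\Psi-\nabla\Omega,\label{e1}\\
H\star H^2&\equiv H^3+312qH+\Omega H^2+120q\Omega+K\nabla\Omega+L^*\Omega,\label{e2}\\
H\star A&\equiv(\partial_A\Omega)H+K\nabla\partial_A\Psi+\partial_A(L^*\Psi-\nabla\Omega).\label{e3}
\end{align}
Modulo $\mm\Lambda$, we have $H\star H^3\equiv60qH^2+3600q^2$ and $\Gamma\Lambda_j\equiv0$.
\end{lemma}

\begin{proof}
Let $A\in A_j$ and $K=K_j$. The identity $H\star K\star A=K\star H\star A$ reads
\begin{equation}\label{wdvv}
(\theta\Gamma)(KA+MA)=K\star_0(\theta\Gamma)A-H\cdot(\partial_K\Gamma)A+[\partial_K\Gamma,\theta\Gamma]A.
\end{equation}
We show that $\Gamma_d\Lambda\subset\Lambda$ by induction on $d$. Let $\alpha$ be a positive power of $H$. By Lemma \ref{amb}(i) and the divisor axiom, $(\Gamma_d\alpha,A)\in\xi_jR$. Pairing \eqref{wdvv} with $\alpha$ gives $(\Gamma_d\alpha,KA)\in R$. So $\Gamma_d\alpha\in\Lambda$, and $\Gamma_dA=d^{-1}\partial_A(\Gamma_dH)\in\Lambda$. Multiplying \eqref{wdvv} by $\xi_j$ now gives $\Gamma_d(\xi_jKA)\in\Lambda$. The recursion also shows that the entries of $\Gamma_d$ are Laurent polynomials. By homogeneity, $\sum\Gamma_d$ converges $\mm$-adically.

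For $d=1$, the same pairing gives the components of $\Gamma_1H$ and $\Gamma_1H^2$ in $\bigoplus\Lambda_j$. They are $K\nabla\Psi+L^*\Psi-\nabla\Omega$ and $K\nabla\Omega+L^*\Omega$.

Put $\psi=KA-M^*A$. The terms linear in $q$ of $(H\star H,K\star\psi)=(K\star H,H\star\psi)$ give $(L\Omega+60qK,A)_j=0$. Since $M$ is invertible, $\Omega=60q\sum a_j$. The $q^2$-terms of $(H\star H^3,K\star H)=(K\star H^3,H\star H)$ give $(\Gamma_2H^2,H^3)=60q\Omega$. The remaining terms are given by Lemma \ref{amb}(ii), or have the stated order by homogeneity.
\end{proof}

The entries of $c_1\star$ lie in a common subring of the Novikov ring and $R[\xi^{-1}]$. So multiplicities of eigenvalues can be computed over $R$. For the operators $G_j\star$ and $F_j\star$ we also allow power series in $s_j$ as coefficients.

The operators $H\star$ and $P_j=\xi_jK_j\star$ commute and preserve $\Lambda$. Modulo $\mm$, the nonzero eigenvalues of $H\star$ are $\pm\sqrt{432q}$, and both are simple. Modulo $\xi_j$, the operator $P_j$ vanishes on all summands except $\Lambda_j$. On $\Lambda_j$ it has image $\{\xi(KA+MA)\}$ and kernel $\{\xi(KA-M^*A)\}$. These are complementary by \eqref{det}.

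By Hensel's lemma, there is a largest invariant summand $B\subset\Lambda$ on which $H\star$ and all $P_j$ are nilpotent modulo $\mm$. Its rank is
\[
2+\sum l_j\ge3.
\]
The description of $P_j$ modulo $\xi_j$ shows that $P_jB\subset\xi_jB$. Hence $c_1\star$ preserves $B$, and its characteristic polynomial on $B$ has coefficients in $R$. We will show that this polynomial has only one root.

We use valuations given by weights on the $\xi_j$, and expand the characters of $B$ as Puiseux series. The derivations $\partial_D$ do not lower such valuations. By Nakayama's lemma, $\Lambda$ is spanned by the quantum powers of $H$ and by the $A_j$ and $P_jA_j$. Suppose that all weights are positive. Then \eqref{der} gives, for characters $\lambda,\lambda'$ of $B$ with eigenvalues $u,u'$,
\begin{equation}\label{bounds}
\lambda(\Lambda)=O(1),\qquad(\lambda-\lambda')(\Lambda)=O(u-u').
\end{equation}

\subsection*{One center at a time}
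Fix $i$, and let $\mathfrak a=(\xi_j:j\ne i)$. By self-adjointness, $(\Gamma\Lambda_j,\Lambda)\subset\xi_jR$. So each $\Lambda_j$ with $j\ne i$ is invariant under $\Gamma$ modulo $\mathfrak a$. Hence $H\star$ and the $\xi_iA\star$, $A\in A_i$, act on
\[
\Lambda^{(i)}=\Lambda\Big/\Bigl(\mathfrak a\Lambda+\sum_{j\ne i}\Lambda_j\Bigr).
\]
They commute and are self-adjoint, and $1$ is a cyclic vector. So over the fraction field $\Lambda^{(i)}$ is a Frobenius algebra, and \eqref{der} holds in it with $c_1=2H-K_i$. The image $B^{(i)}$ of $B$ has rank $l_i+2$.

\begin{lemma}\label{one}
There is $m_i\in\{-12,-300\}$ such that all eigenvalues of $c_1\star$ on $B^{(i)}$ are $m_iqa_i+o(\xi_i)$. Moreover, $m_1=-12$ and $\nu=0$.
\end{lemma}

\begin{proof}
We drop the index $i$. Let $\lambda$ be a character of $B^{(i)}$, and let $e$ be the order of $u$ in $\xi$. By homogeneity, $\theta$ multiplies a term of $u$ of order $e$ by $(1+e)/2$. So $\lambda(H)$ has order $e$, whence $e>0$ and $\lambda(K)$ also has order $e$. Lemmas \ref{loc} and \ref{lattice} give
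\[
\lambda(KA)=-\lambda(MA)+\lambda(K)\lambda(A)+O(\xi).
\]
If $e<1$, then \eqref{e3} with $A=K$ gives $2e\ge1+e$, which is absurd. Thus $u=qf+o(\xi)$, where $f$ is homogeneous of degree one in $a,b$.

By \eqref{e1} and \eqref{e2},
\[
\lambda(H^2)=-60q+O(\xi^2),\qquad\lambda(H^3)=q^2(60Tf-372f-3600a)+o(\xi).
\]
In a Frobenius algebra, distinct characters are orthogonal for the dual pairing, and a multiple character is isotropic. List the $l+2$ characters with multiplicity. Then the leading terms $f,f'$ of any two entries of the list satisfy
\begin{equation}\label{orth}
-2af_af'_a-3b(f_af'_b+f_bf'_a)+(60T-432)(f+f')-7200a=0.
\end{equation}
By Euler's relation, the left side is a symmetric bilinear form in the vectors $(1,df)$ and $(1,df')$. It is nondegenerate: its determinant is a nonzero multiple of $a^2$, resp.\ $ab^2$.

We thus have $l+2$ pairwise orthogonal vectors in a space of dimension $l+1\le3$. One of them is isotropic, and at least three coincide with it. Call the corresponding function $f$. Then $f/\xi\in R_0$, because $R_0$ is normal. The same holds for the fourth function if $l=2$.

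For a $2$-point, $f=ma$ with $m$ constant. For a $3$-point write $f=b\varphi(r)$, where $r=a/b$. Then $\varphi$ is rational and regular at $r=0$, and \eqref{orth} with $f'=f$ becomes
\[
\varphi'(3\varphi-2r\varphi')+60r\varphi'+252\varphi+3600r=0.
\]
Comparing the most singular terms shows that $\varphi$ has no finite pole and has degree at most one. Write $\varphi=mr+c$. In both cases we get $m^2+312m+3600=0$, so $m\in\{-12,-300\}$. Also $(3m+252)c=0$, so $f=ma$.

For the fourth function $f'$, equation \eqref{orth} gives $(60-m)T(f'-f)=432(f'-f)$. If $f'-f$ begins with the term $br^n$, $n\ge0$, then $3-n$ equals $6$ or $6/5$. This is impossible, so $f'=f$.

To find $m$, we compute the part of order $\xi$ of the trace of $H\star$ on $\Lambda^{(i)}$. The summand $\Lambda_0$ contributes $2\Omega$. The two characters with $\lambda(H)\equiv\pm\sqrt{432q}$ satisfy $\lambda(\Lambda_i)=O(\xi)$. For them, \eqref{e3} gives $\partial_Ku=\Omega+O(\xi^2)$. So they account for $2\Omega$.

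Since $H\star\Lambda_i\subset\xi\Lambda^{(i)}$, the part of order $\xi$ of $H\star$ on $\Lambda_i$ commutes with $P$ modulo $\xi$. Its trace on $\im P$ accounts for the characters on which $P$ is a unit. The first-order change of their projector does not contribute, because that change is off-diagonal. What remains is the trace on $\Lambda_i/\im P$, where $KA=-MA$. By \eqref{e3},
\[
(l+2)mqa=\tr\bigl(A\mapsto\Hs_{\Psi^{ii}}(A)-\partial_A\nabla\Omega\bigr).
\]
For $i=1$, Lemma \ref{amb}(iii) and \eqref{h2} show that the right side is $-12(l+2)qa+\nu q(4\xi-12\eta)$, with $\nu=0$ for a $2$-point. Hence $\nu=0$ and $m=-12$.
\end{proof}

\begin{lemma}\label{cross}
Modulo $(\xi_2,\dots,\xi_k)$, all eigenvalues of $c_1\star$ on $B$ are $-12qa_1+o(\xi_1)$. For $j\ne1$ we have $\partial\Psi^{1j}/\partial a_1=12qa_j$.
\end{lemma}

\begin{proof}
Fix $i$ and work modulo $\mathfrak a$. For $j\ne i$, let $\varphi$ be the part of $\theta^{-1}(\Gamma H,H)$ that is linear in $\xi_j,\eta_j$ and involves no index other than $i,j$. Pairing \eqref{wdvv} with $H$ shows that the $\Lambda_j$-component of $\Gamma H$ is $K\nabla\varphi+L^*\varphi$. So $H\star$ acts on $\Lambda_j/\im P_j$ as $\Hs_\varphi$. By \eqref{h1}, its only eigenvalue is
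\[
\alpha_j=-\partial\varphi/\partial a_j=-\partial\Psi^{ij}/\partial a_j+o(\xi_i).
\]
This is a series in $q,\xi_i,\eta_i$ alone. It is an eigenvalue of $H\star$ on $B/\mathfrak aB$.

Give $\xi_i$ weight $0$ and the other $\xi_j$ weight $1$. Take a character of $B$, and scale it so that it has a nonzero reduction $\bar\lambda$ on $\Lambda$. Let $\bar u$ be the reduction of its eigenvalue. We claim that $\bar\lambda$ kills every $\Lambda_j$, $j\ne i$.

It kills $\im P_j$, so the claim is clear if $\theta\bar u$ differs from all the $\alpha_j$. Otherwise, $\bar u$ is recovered from $\theta\bar u$ by dividing its term of order $e\ge0$ by $(1+e)/2$. Then $\bar u$ depends only on $q,\xi_i,\eta_i$. By \eqref{der}, $\bar\lambda$ kills each $A_j$ with $j\ne i$, and the claim follows.

Thus $\bar u$ is always an eigenvalue on $B^{(i)}$. Lemma \ref{one} now gives the first assertion. It also gives $\partial\Psi^{ij}/\partial a_j=-m_iqa_i$ for all $i\ne j$. Comparing mixed derivatives, we find $m_j=m_1=-12$.
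\end{proof}

\begin{proof}[Proof of Theorem \ref{veronese}]
Give $\xi_1$ weight $1$ and the other $\xi_j$ a weight larger than the rank of $B$. By Lemma \ref{cross}, all eigenvalues of $c_1\star$ on $B$ are $-12qa_1+o(\xi_1)$. Suppose that two of them differ, and put $\delta=u-u'$.

Apply $\lambda-\lambda'$ to \eqref{e3} with $A=\partial/\partial a_1$. This vector field is $\xi_1^{-1}E_1$, resp.\ $\xi_1^{-1}G_1+\eta_1^{-1}F_1$. Up to $o(\delta)$, the left side gives
\[
-12q\,(a_1\partial_A\delta+\theta\delta).
\]
By \eqref{bounds} and Lemma \ref{loc}, $(\lambda-\lambda')(K_jA'+MA')=O(\delta)$ for $A'\in A_j$. So on the right we may replace $K\nabla$ by $L$, with error $o(\delta)$. Using \eqref{h2} for the first center and Lemma \ref{cross} for the others, we get
\[
60q\,\theta\delta-12q\,(a_1\partial_A\delta+T_1\delta)-12q\sum_{j\ne1}T_j\delta.
\]
Therefore the derivation $6\theta-\sum T_j$ kills the leading form of every nonzero difference $\delta$.

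Choose $n\ge1$ such that the leading forms of the largest terms do not cancel in the sum $\sum(u-u')^n$ over all pairs of eigenvalues on $B$. This sum lies in $R$ and has degree $n$. Its leading form is nonzero and is killed by $6\theta-\sum T_j$.

Expand this leading form at $s_j=-1$, that is, at $a_j/b_j=0$. Its monomials are $q^d\prod a_j^{e_j}b_j^{e'_j}$ with all $e_j\ge0$. Each of them satisfies
\[
6d=\sum(2e_j+3e'_j),\qquad2d-\sum(e_j+e'_j)=n.
\]
Hence $\sum e_j=-3n<0$, a contradiction.

So $c_1\star$ has a single eigenvalue on $B$, of multiplicity at least $3$. By Proposition \ref{obstr}, $Y$ is not rational.
\end{proof}

\end{document}
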